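\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{unnumtheorem}{Theorem}
\newtheorem*{talagrand}{Talagrand's Inequality}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\title{An asymptotically sharp bound on the number of homotopy types of simplicial complexes on $n$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
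\maketitle

\begin{abstract}
Write $h(n)$ for the number of homotopy types represented by simplicial complexes with $n$ vertices. We prove that $\log_2 h(n) = (1+o(1))\binom{n}{\lfloor n/2\rfloor}$. Thus, on the logarithmic scale, there are asymptotically as many homotopy types as labeled complexes. This improves Newman's lower bound $\log_2 h(n) \geq 2^{0.02n}$.
\end{abstract}

\section{Introduction}

In \cite{Newman}, Newman studies the number $h(n)$ of homotopy types of simplicial complexes on $n$ vertices. The problem of estimating $h(n)$ had been posed on MathOverflow by Nanda, and Kalai had conjectured there that the growth is doubly exponential. Newman confirmed this.

\begin{unnumtheorem}[Theorem 1 from \cite{Newman}]
The inequality $\log_2 h(n) \geq 2^{0.02n}$ holds for all sufficiently large $n$.
\end{unnumtheorem}

His proof refines the construction of \cite{NewmanTorsion} to realize many abelian $2$-groups as torsion in homology. We know of no later improvement, and this is the bound quoted in the recent paper \cite{GMMP}.

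In the opposite direction, $h(n)$ is at most the number of labeled complexes, and hence at most the Dedekind number $M(n)$. Kleitman and Markowsky \cite{KM} show that
\begin{equation}\label{eq:KM}
\log_2 M(n) = (1+o(1))\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
Newman points out that a conjectural bound on the number of vertices needed to realize a torsion group would give $\log_2\log_2 h(n) = (1-o(1))n$. We obtain this conclusion by another route, and in a much more precise form: the upper bound from \eqref{eq:KM} is sharp, including its leading constant.

\begin{theorem}\label{thm:main}
As $n \to \infty$,
\[
\log_2 h(n) = (1+o(1))\binom{n}{\lfloor n/2\rfloor}.
\]
Equivalently, $h(n) = M(n)^{1-o(1)}$.
\end{theorem}

A construction with the right constant has very little room. Almost every set in the middle layer of the Boolean lattice has to contribute one bit to the homotopy type. Setting aside even one vertex for other purposes would lose half of the bits. So whatever is used to detect the bits has to fit in a small proportion of the faces. We detect them with Steenrod operations rather than torsion, and prove the following.

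\begin{theorem}\label{thm:steenrod}
For every $\eps>0$ and all sufficiently large $n$, there are at least $2^{(1-\eps)\binom{n}{\lfloor n/2\rfloor}}$ simplicial complexes on $n$ vertices whose reduced mod $2$ cohomologies are pairwise nonisomorphic as graded modules over the Steenrod algebra.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:steenrod}]
A homotopy equivalence induces an isomorphism of graded modules over the Steenrod algebra. So Theorem \ref{thm:steenrod} gives the lower bound, and \eqref{eq:KM} gives the upper bound.
\end{proof}

Throughout, $n$ is large and
\[
V=\{1,\dots,n-1\}, \qquad k=\lfloor n/2\rfloor, \qquad N=\binom{n}{k}=\Theta(2^n/\sqrt n).
\]
All coefficients are in $\F$. A \emph{chain} is a formal sum of sets of equal size, $x(\sigma)$ is the coefficient of $\sigma$ in the chain $x$, and $\partial\sigma=\sum_{c\in\sigma}(\sigma\setminus\{c\})$. If $x$ is a chain or a family of sets disjoint from $\tau$, then $\tau*x$ is obtained by replacing each set $\sigma$ with $\tau\cup\sigma$. Simplicial complexes contain the empty face.

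\section{Construction of simplicial complexes with prescribed Steenrod operations}

The proof has three steps.
\begin{enumerate}
\item Fix a set $A\subset V$ of large constant size, and group the sets of size $k-1$ and $k$ into blocks according to their part outside $A$. In almost every block, choose an arbitrary invertible submatrix of the boundary matrix on $A$. These choices carry $(1-\eps)N$ bits.

\item Use a small proportion of the sets to build roughly $2^{n/2}$ ``inputs'' and roughly $2^{n/2}$ ``outputs''. They define a matrix $M$, indexed by outputs and inputs, in which every entry of the inverse of every chosen submatrix can be found.

\item Attach a suspended join of projective spaces at each input, so that the Steenrod operations determine $M$ up to $2^{o(N)}$ possibilities.
\end{enumerate}
This section sets up the construction and supplies the topology for the third step. The general idea that stable homotopy types can encode matrix problems is well known; see \cite{Drozd}. The issue here is to carry out such an encoding with almost no waste.

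\begin{definition}
A family $\cF$ of subsets of $V$, each of size at least two, is \emph{convex} if $\sigma\subseteq\rho\subseteq\sigma'$ and $\sigma,\sigma'\in\cF$ imply $\rho\in\cF$. Let $L$ be the complex generated by such a family together with the singletons of $V$. Then $K=L\setminus\cF$ is a subcomplex. We define $X(\cF)$ to be the union of $L$ and the cone over $K$ with apex $n$.
\end{definition}

The complex $X(\cF)$ has exactly $n$ vertices. Collapsing the cone shows that $X(\cF)\simeq L/K$. This CW complex has a base point and one cell of dimension $|\sigma|-1$ for each $\sigma\in\cF$, and its cellular boundary is $\partial$ with the terms outside $\cF$ deleted. Nearly all of our cells will lie in two consecutive dimensions.

\begin{definition}
A \emph{$j$-system} on a set $W$ is a family $P$ of subsets of $W$ of size $j-1$ (its \emph{lower} members) or $j$ (its \emph{upper} members). Its matrix $\partial_P$ is the submatrix of $\partial$ with the lower members as rows and the upper members as columns. We call $P$ \emph{invertible} if $\partial_P$ is invertible, and we count the empty system as invertible. In that case $J_P$ is the inverse matrix, padded with zeros so that $J_P(\sigma,\rho)$ is defined for all $j$-sets $\sigma$ and $(j-1)$-sets $\rho$ in $W$.
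\end{definition}

Thus $J_Pz$ is the unique chain on the upper members of $P$ whose boundary agrees with $z$ on the lower members. The matrix $J_P$ determines $P$, since the members of $P$ index its nonzero rows and columns.

\begin{lemma}\label{lem:triangular}
Let $P$ be a $j$-system on $W$ and let $U\subseteq W$. For $\beta\subseteq U$ put $P^\beta=\{\sigma\setminus U : \sigma\in P,\ \sigma\cap U=\beta\}$, which is a $(j-|\beta|)$-system on $W\setminus U$. If every $P^\beta$ is invertible, then so is $P$. Moreover, for $\beta,\beta'\subseteq U$ and $\sigma,\rho\subseteq W\setminus U$, the entry $J_P(\beta'\cup\sigma,\beta\cup\rho)$ is zero unless $\beta'\subseteq\beta$, and it equals $J_{P^\beta}(\sigma,\rho)$ when $\beta'=\beta$.
\end{lemma}

\begin{proof}
The matrix $\partial_P$ is block triangular with respect to inclusion of subsets of $U$, with diagonal blocks $\partial_{P^\beta}$. Its inverse is block triangular with respect to the same partial order.
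\end{proof}

We next describe the pieces on which the Steenrod operations will act. Let $\ell=\lfloor n^{4/5}\rfloor$ and $a=10\ell$. A \emph{label} is a triple of nonnegative integers $R=(r_1,r_2,r_3)$ with
\[
r_2<\ell,\qquad r_3<\ell,\qquad r_1+3r_2+7r_3=a.
\]
There are $\ell^2$ labels. Fix triangulations of $\RP^2$, $\RP^4$ and $\RP^8$, and let $Y_R$ be the join of $r_1$ copies of the first, $r_2$ of the second and $r_3$ of the third. There is an integer $v=O(n^{4/5})$ such that every $Y_R$ has at most $v$ vertices.

Let $\Sq(R)$ be the element of Milnor's basis of the Steenrod algebra indexed by $(r_1,r_2,r_3,0,\dots)$. It is a stable operation of degree $a$. The only further fact we need from \cite{Milnor} is that for classes $\xi_1,\dots,\xi_w$ of degree one,
\begin{equation}\label{eq:milnor}
\Sq(R)(\xi_1\cdots\xi_w)=\sum \xi_1^{2^{f_1}}\cdots\xi_w^{2^{f_w}},
\end{equation}
where the sum is over all $(f_1,\dots,f_w)\in\{0,1,2,3\}^w$ having exactly $r_e$ entries equal to $e$ for $e=1,2,3$.

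\begin{lemma}\label{lem:labels}
Let $Y$ be an iterated suspension of $Y_R$, and let $d=\dim Y$. Then $\tilde H^d(Y)\cong\F$. For a label $R'$, the map $\Sq(R')\colon\tilde H^{d-a}(Y)\to\tilde H^d(Y)$ is nonzero if and only if $R'=R$.
\end{lemma}

\begin{proof}
Up to homotopy, $Y$ is an iterated suspension of the smash product of the factors $\RP^{2^{e_1}},\dots,\RP^{2^{e_w}}$ of $Y_R$. The reduced cohomology of this smash product has a basis of monomials $\prod\xi_i^{c_i}$ with $1\leq c_i\leq 2^{e_i}$. Its bottom degree is spanned by $\prod\xi_i$ and its top degree by $\prod\xi_i^{2^{e_i}}$, and these degrees differ by $a$. A term of \eqref{eq:milnor} for $R'$ lies in the top degree, so it is nonzero exactly when $f_i=e_i$ for all $i$. There is one such term if $R'=R$ and none otherwise.
\end{proof}

\begin{definition}
A \emph{marker} with label $R$ is a family $\cG=T*Y$, where $Y$ is a copy of $Y_R$ with vertices in $V$, and $T\subset V$ is a set disjoint from these vertices with $|T|+\dim Y+1=k$. We write $[\cG]$ for the sum of the members of $\cG$ of size $k$. Markers are \emph{separated} if no member of one is contained in a member of another.
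\end{definition}

Fix separated markers $\cG_\tau$, $\tau\in\cT$. Call a $k$-system $P$ on $V$ \emph{admissible} if no member of $P$ contains a member of a marker. Then $\cF=P\cup\bigcup_\tau\cG_\tau$ is convex. Indeed, if $\sigma\subsetneq\rho\subsetneq\sigma'$ with $\sigma,\sigma'\in\cF$, then $|\sigma|\leq k-2$, so $\sigma$ is in a marker. This forces $\sigma'$, and hence $\rho$, to be in the same marker. We write $X_P=X(\cF)$.

Let $\Phi(P)$ be the space of row vectors $\phi$, indexed by the lower members of $P$, with $\phi\,\partial_P=0$. We extend each such $\phi$ by zero to a linear functional on chains, and set
\[
\Lambda(P)=\big\{\big(\phi(\partial[\cG_\tau])\big)_{\tau\in\cT} : \phi\in\Phi(P)\big\}\subseteq\F^{\cT}.
\]
The next lemma says that this subspace is close to being a homotopy invariant.

\begin{lemma}\label{lem:marking}
Suppose that there are $t$ markers and that each label is used at most $u$ times. As $P$ ranges over the admissible systems for which $\tilde H^*(X_P)$ is isomorphic to a given graded module over the Steenrod algebra, $\Lambda(P)$ takes at most $2^{tu}$ values.
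\end{lemma}

\begin{proof}
Let $X=L/K$ be the CW model of $X_P$. By admissibility, the base point and the cells from $P$ form a subcomplex $X_0$. By separation, $X/X_0$ is a wedge with one summand for each marker. If $\Delta_T$ is the simplex on $T$, the summand for the marker $T*Y$ is the quotient of the join of $\Delta_T$ and $Y$ by the join of $\partial\Delta_T$ and $Y$. It is therefore homotopy equivalent to $\Sigma^{|T|}Y$. It has dimension $k-1$, and its top homology is generated by the sum of its top cells.

Hence $H^{k-1}(X/X_0)=\F^{\cT}$, with the basis dual to the cycles $[\cG_\tau]$. Let $y_\tau\in H^{k-1}(X)$ be the images of these basis elements. We have $H^{k-2}(X_0)=\Phi(P)$, and the connecting map $H^{k-2}(X_0)\to H^{k-1}(X/X_0)$ sends $\phi$ to $(\phi(\partial[\cG_\tau]))_\tau$. By exactness,
\begin{equation}\label{eq:relations}
\Lambda(P)=\Big\{c\in\F^{\cT} : \sum_\tau c_\tau y_\tau=0\Big\}.
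\end{equation}

Since $a\geq2$, we have $\tilde H^{k-1-a}(X_0)=0$, so $\tilde H^{k-1-a}(X/X_0)\to\tilde H^{k-1-a}(X)$ is onto. By naturality and Lemma \ref{lem:labels}, the image $E_R$ of $\Sq(R)$ in $H^{k-1}(X)$ is spanned by the classes $y_\tau$ whose markers have label $R$. In particular $\dim E_R\leq u$.

Now identify $\tilde H^*(X)$ with the given module. The subspaces $E_R$ depend only on that module, so there are at most $2^u$ possibilities for each $y_\tau$. By \eqref{eq:relations}, the tuple $(y_\tau)_\tau$ determines $\Lambda(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:steenrod}}

What remains is linear algebra and probability. We start with the first step, for which we need a large supply of invertible systems. They correspond to the mod $2$ analogues of Kalai's hypertrees \cite{Kalai}.

\begin{lemma}\label{lem:count}
Let $\nu_j$ be the number of invertible $j$-systems on a set $A$ of size $m$. As $m\to\infty$ through even integers,
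\[
\sum_{j=1}^m\log_2\nu_j\geq(1-o(1))2^{m+1}.
\]
\end{lemma}

The proof adapts the argument of Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKMPSU} for codes on erasure channels, which combines a sharp threshold with an area identity. The threshold comes from the following result, stated together with the Margulis--Russo formula.

\begin{talagrand}[\cite{Talagrand}]
There is an absolute constant $c>0$ with the following property. Consider a nontrivial increasing event that depends on finitely many independent bits, each equal to $1$ with probability $p\in(0,1)$. Let $f(p)$ be its probability, and let $\iota_\sigma$ be the probability that the bit $\sigma$ is pivotal. Then
\[
f'(p)=\sum_\sigma\iota_\sigma\geq c\,f(p)(1-f(p))\log\frac{1}{\max_\sigma\iota_\sigma}.
\]
\end{talagrand}

\begin{proof}[Proof of Lemma \ref{lem:count}]
It suffices to prove $\log_2\nu_j\geq(1-o(1))\binom{m+1}{j}$ uniformly for $|j-m/2|\leq m^{2/3}$. Let $E$ be the set of $j$-subsets of $A\cup\{0\}$, where $0$ is a new point, and consider the matroid on $E$ represented by the chains $\partial\sigma$. A cycle is determined by its coefficients on the sets avoiding $0$. In these coordinates the representing matrix is $[\,I\mid\partial\,]$, where $\partial$ is the boundary matrix from $j$-subsets to $(j-1)$-subsets of $A$. So the bases of the matroid correspond to the invertible submatrices of $\partial$, and there are $\nu_j$ of them. The rank is $\binom{m}{j-1}=\theta|E|$, where $\theta=j/(m+1)=1/2+o(1)$.

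Let $S_p\subseteq E$ contain each element independently with probability $p$. Fix $e\in E$, and let $f(p)$ be the probability that $e$ is spanned by $S_p\setminus\{e\}$. This event is increasing and is invariant under the stabilizer of $e$ in $\Sym(A\cup\{0\})$. The orbits of the stabilizer on $E\setminus\{e\}$ have sizes $\binom{j}{i}\binom{m+1-j}{j-i}$ with $0\leq i<j$. Each of these numbers is zero or at least $j$; for $i=0$ this uses that $m+1$ is odd.

If some $\iota_\sigma$ exceeds $j^{-1/2}$, then summing over its orbit gives $f'\geq j^{1/2}$. Otherwise Talagrand's inequality gives $f'\geq\frac c2f(1-f)\log j$. In both cases $f(1-f)=O(f'/\log m)$, and so
\[
\int_0^1f(1-f)\,dp=o(1).
\]
Since $\Sym(A\cup\{0\})$ is transitive on $E$, we also have
\[
\frac{d}{dp}\E\rk(S_p)=|E|(1-f(p)),\qquad\text{and hence}\qquad\int_0^1(1-f)\,dp=\theta.
\]
If $f(1/2)\leq1/2$, then $f\leq2f(1-f)$ on $[0,1/2]$, so $\int_0^{1/2}(1-f)\,dp=1/2-o(1)$. If $f(1/2)>1/2$, then $1-f\leq2f(1-f)$ on $[1/2,1]$, so $\int_0^{1/2}(1-f)\,dp=\theta-o(1)$. Either way $\E\rk(S_{1/2})=(1/2+o(1))|E|$.

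A set $S\subseteq E$ can be turned into a basis by deleting $|S|-\rk S$ elements and adding $\theta|E|-\rk S$ elements. For $S=S_{1/2}$ the expected number of changes is $o(|E|)$. By Markov's inequality, at least half of the subsets of $E$ are within Hamming distance $o(|E|)$ of a basis. A Hamming ball of this radius has $2^{o(|E|)}$ elements, so $\nu_j\geq2^{(1-o(1))|E|}$.
\end{proof}

For the second step, each input and each output has to reach many blocks. The next lemma provides this. Its proof is a version of the recursive filling procedure of Mathew, I.~Newman, Rabinovich and Rajendraprasad \cite{MNRR}, including their device of keeping two fillings available. We give the argument since we need it when the dimension is proportional to the number of vertices.

\begin{lemma}\label{lem:spread}
Let $|W|=w\geq6$ and $w/3\leq j\leq2w/3$.
\begin{enumerate}
\item[(a)] For every nonzero chain $z$ of $(j-1)$-subsets of $W$, there is an invertible $j$-system $P$ on $W$ such that $J_Pz$ has at least $\frac15\binom wj$ nonzero coefficients.
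\item[(b)] There is a $(j+1)$-system $Q$ on $W$, with a distinguished lower member $\rho$, such that $Q\setminus\{\rho\}$ is invertible and the unique $\psi$ with $\psi\,\partial_Q=0$ and $\psi(\rho)=1$ has at least $\frac15\binom wj$ nonzero coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the following by induction on $w$, for all $1\leq j\leq w-1$ and $z\neq0$. There are two invertible $j$-systems $P$ for which the chains $J_Pz$ are distinct and each has at least $\binom{w-2}{j-1}$ nonzero coefficients. This gives (a), because in the stated range $\binom{w-2}{j-1}/\binom wj=\frac{j(w-j)}{w(w-1)}\geq\frac29$.

If $j=1$ or $j=w-1$, choose $\rho$ with $z(\rho)=1$. At least two $j$-sets $\sigma$ contain $\rho$, and the systems $\{\rho,\sigma\}$ will do.

If $2\leq j\leq w-2$, choose a point $c$ that lies in some set in the support of $z$. Write $z=z_0+\{c\}*z_1$ with $z_0,z_1$ chains on $W\setminus\{c\}$, so that $z_1\neq0$. Induction applied to $z_1$ gives two $(j-1)$-systems on $W\setminus\{c\}$. Choose one of them, $P_1$, such that $x_1=J_{P_1}z_1$ differs from $z_0$. Induction applied to the nonzero chain $z_0+x_1$ then gives two $j$-systems $P_0$ on $W\setminus\{c\}$ with distinct chains $x_0=J_{P_0}(z_0+x_1)$. For each of them, $P=P_0\cup(\{c\}*P_1)$ is invertible by Lemma \ref{lem:triangular}. Since
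\[
\partial(x_0+\{c\}*x_1)=\partial x_0+x_1+\{c\}*\partial x_1
\]
agrees with $z$ on the lower members of $P$, we have $J_Pz=x_0+\{c\}*x_1$. This chain has at least $\binom{w-3}{j-1}+\binom{w-3}{j-2}=\binom{w-2}{j-1}$ nonzero coefficients.

For (b), apply (a) with $w-j$ in place of $j$ and with $z=\partial\sigma$ for some $(w-j)$-set $\sigma$. Then $\sigma\notin P$, as otherwise $J_Pz=\sigma$ would have only one nonzero coefficient. So $\sigma+J_Pz$ lies in the kernel of the matrix of $P\cup\{\sigma\}$. Replacing every set with its complement in $W$ transposes this matrix, and gives $Q$, $\rho$ and $\psi$.
\end{proof}

We can now state what the full construction provides. The implied constants below may depend on $\eps$.

\begin{lemma}\label{lem:construction}
Let $0<\eps<1/10$. For all sufficiently large $n$ there are separated markers $\cG_\tau$, $\tau\in\cT$, an index set $\Omega$, and a collection of at least $2^{(1-6\eps)N}$ admissible $k$-systems $P$, with the following properties.
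\begin{enumerate}
\item[(i)] There are $O(2^{n/2}n^{1/2})$ markers, each label is used $O(2^{n/2}n^{1/2}/\ell^2)$ times, and $|\Omega|=O(2^{n/2}n^{-1/2})$.
\item[(ii)] Each $\Phi(P)$ has a basis $(\phi_\omega)_{\omega\in\Omega}$ such that the matrices $M_P$ given by $M_P(\omega,\tau)=\phi_\omega(\partial[\cG_\tau])$ are pairwise distinct.
\end{enumerate}
\end{lemma}

We first explain why this is enough.

\begin{proof}[Proof of Theorem \ref{thm:steenrod}]
Consider the complexes $X_P$ given by Lemma \ref{lem:construction}, and fix an isomorphism class of graded modules over the Steenrod algebra. By Lemma \ref{lem:marking}, the complexes with cohomology in this class have at most $2^{tu}$ different spaces $\Lambda(P)$, where
\[
tu=O(2^nn/\ell^2)=O(2^nn^{-3/5})=o(N).
\]
The space $\Lambda(P)$ is the row space of $M_P$. It has dimension at most $|\Omega|$, so it is the row space of at most $2^{|\Omega|^2}$ matrices of this size, and $|\Omega|^2=O(2^n/n)=o(N)$. Since $M_P$ determines $P$, each isomorphism class arises from at most $2^{o(N)}$ systems in the collection. Hence at least $2^{(1-6\eps-o(1))N}$ classes occur. As $\eps$ is arbitrary, the theorem follows.
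\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:construction}]
Use Lemma \ref{lem:count} to fix $m$ with $\sum_j\log_2\nu_j\geq(1-\eps)2^{m+1}$. Fix $s$ with $2^{-s}\leq\eps$, and put $\eta=\eps/5$ and $p_0=\eta^32^{-s}/25$. Finally fix $b$ so large that $4^m(1-p_0)^{\lfloor b/3\rfloor}\leq\eps$, and that all but an $\eps$ fraction of the subsets of a $b$-set have size in $[b/3,2b/3]$. Partition
\[
V=A\sqcup B\sqcup C_1\sqcup C_2,\qquad |A|=m,\quad |B|=b,\quad |C_1|=\lfloor(n-\log_2n)/2\rfloor,
\]
and split $C_1=D\sqcup C_0$ with $|D|=s$. The letters $\alpha,\beta,\gamma_1,\gamma_2$ will denote subsets of $A,B,C_1,C_2$ respectively. Call $\gamma_1$ or $\gamma_2$ \emph{balanced} if its size lies in $[0.24n,0.26n]$. Every member of a marker will contain $D$, and no member of $P$ will. This makes $P$ admissible.

Assign labels to the subsets of $V\setminus C_1$ as evenly as possible. Independently give each $\beta\subseteq B$ a random \emph{role}. The five roles \emph{even input}, \emph{odd input}, \emph{even output}, \emph{odd output} and \emph{vacant} each have probability $\eta$, and the role \emph{data} has probability $1-\eps$.

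\medskip\noindent\emph{Inputs.}
An \emph{input} is a set $\tau=\alpha\cup\beta\cup\gamma_2$ such that $\gamma_2$ is balanced, $\beta$ has an input role, and $|\tau|$ has the parity of that role. Let $\cT$ be the set of inputs. For an input $\tau$ with label $R$, put $j=k-|\tau|-s$. Then $0.23n\leq j\leq0.27n$, so Lemma \ref{lem:spread} applies on $C_0$ to each of $j+1,\dots,j+s$.

Fix orders on $C_0$ and $D$. Write $[i]$ for the set of the first $i$ elements of $C_0$, and $D_i$ for $D$ with its first $i$ elements removed. Let $y=\dim Y_R+1$, which is at most $v$, and place a copy $Y$ of $Y_R$ on vertices in $[j+v]\setminus[j-y]$. Define the marker
\[
\cG_\tau=(\tau\cup D\cup[j-y])*Y,
\]
and write $[\cG_\tau]=(\tau\cup D)*x_0$, where $x_0$ is a nonzero chain of $j$-subsets of $C_0$. For $i=1,\dots,s$ in turn, let $P_i$ be the $(j+i)$-system on $C_0$ given by Lemma \ref{lem:spread}(a) for $z=x_{i-1}$, and put $x_i=J_{P_i}x_{i-1}$. Set
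\[
P_\tau=\bigcup_{i=1}^s(\tau\cup D_i)*P_i,\qquad g_\tau=\sum_{i=1}^sD_i*x_i.
\]
By Lemma \ref{lem:triangular}, $P_\tau$ is an invertible $k$-system. Let $\rho$ be a lower member of $P_i$. The coefficient of $\tau\cup D_i\cup\rho$ in $\partial([\cG_\tau]+\tau*g_\tau)$ is $x_{i-1}(\rho)+(\partial x_i)(\rho)=0$. Therefore
\begin{equation}\label{eq:input}
J_{P_\tau}\,\partial[\cG_\tau]=\tau*g_\tau.
\end{equation}

Now take independent uniformly random permutations $\pi_{\beta,j}\in\Sym(D)\times\Sym(C_0)$, one for each pair $(\beta,j)$, independent of the roles. Replace $\cG_\tau$, $P_\tau$ and $g_\tau$ with their images under the corresponding $\pi_{\beta,j}$. This preserves \eqref{eq:input}. Given the roles, we have
\begin{equation}\label{eq:inputprob}
\Pr[g_\tau(\gamma_1)=1]\geq2^{-s}/5\qquad\text{whenever } D\not\subseteq\gamma_1 \text{ and } |\tau|+|\gamma_1|=k.
\end{equation}
Indeed, for $i=|D\setminus\gamma_1|$, the image of $D_i$ is $\gamma_1\cap D$ with probability at least $2^{-s}$. Independently, the image of the support of $x_i$ contains $\gamma_1\cap C_0$ with probability at least $1/5$.

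The markers are separated with probability $1-o(1)$. To see this, note that distinct inputs with the same pair $(\beta,j)$ have the same size. Neither contains the other, so their markers are separated. For inputs with different pairs $(\beta,j)$ and $(\beta',j')$, a containment between members of their markers would imply $\pi_{\beta,j}([j-v])\subseteq\pi_{\beta',j'}([j'+v])$. This has probability at most
\[
\Big(\frac{j'+v}{|C_0|}\Big)^{j-v}\leq(2/3)^{n/5},
\]
and there are only $O(n^2)$ choices of the two pairs.

\medskip\noindent\emph{Outputs.}
An \emph{output} is a set $\omega=\alpha\cup\beta\cup\gamma_1$ such that $\gamma_1$ is balanced, $D\not\subseteq\gamma_1$, $\beta$ has an output role, and $|\omega|$ has the parity of that role. Let $\Omega$ be the set of outputs. For each output, take $Q,\rho,\psi$ from Lemma \ref{lem:spread}(b) with $W=C_2$ and $j=k-1-|\omega|$, and move them by a new independent uniformly random permutation of $C_2$. Put $Q_\omega=\omega*Q$, $\rho_\omega=\omega\cup\rho$ and $\psi_\omega=\psi$. Then $Q_\omega$ is a $k$-system, and given the roles,
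\begin{equation}\label{eq:outputprob}
\Pr[\psi_\omega(\gamma_2)=1]\geq1/5\qquad\text{whenever } |\omega|+|\gamma_2|=k-1.
\end{equation}
Since $|\cT|\leq2^{m+b+|C_2|}$ and $|\Omega|\leq2^{m+b+|C_1|}$, and the labels were assigned evenly, property (i) holds for every outcome.

\medskip\noindent\emph{Readable blocks.}
For $1\leq j\leq m$, a \emph{block of level $j$} is a set $\kappa=\beta\cup\gamma_1\cup\gamma_2$ of size $k-j$. There are $\binom{n-1-m}{k-j}=(1+o(1))2^{-m-1}N$ of them. Call $\kappa$ \emph{typical} if $b/3\leq|\beta|\leq2b/3$, $D\not\subseteq\gamma_1$, and $\gamma_1,\gamma_2$ are balanced. A uniformly random block of level $j$ has an asymptotically uniform intersection with $B\cup D$, and its parts $\gamma_1,\gamma_2$ are balanced with probability $1-o(1)$. So at least a $1-2\eps-o(1)$ fraction of the blocks of each level are typical.

A typical block $\kappa$ of level $j$ is \emph{readable} if $\beta$ has the data role and the following holds for all $\alpha,\alpha'\subseteq A$ with $|\alpha|=j-1$ and $|\alpha'|=j$. There are $c\in B\setminus\beta$ and $c'\in\beta$ such that, for
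\[
\beta^+=\beta\cup\{c\},\qquad\beta^-=\beta\setminus\{c'\},\qquad\beta^*=\beta^+\setminus\{c'\},
\]
we have:
\begin{enumerate}
\item[(R1)] $\tau=\alpha\cup\beta^+\cup\gamma_2$ is an input and $g_\tau(\gamma_1)=1$;
\item[(R2)] $\omega=\alpha'\cup\beta^-\cup\gamma_1$ is an output and $\psi_\omega(\gamma_2)=1$;
\item[(R3)] $\beta^*$ is vacant.
\end{enumerate}
For fixed $\alpha,\alpha',c,c'$, these three conditions hold together with probability at least $p_0$, by \eqref{eq:inputprob} and \eqref{eq:outputprob}. We can choose $\lfloor b/3\rfloor$ disjoint pairs $\{c,c'\}$. Different pairs involve the roles and permutations of different subsets of $B$, so they succeed independently. A union bound over $\alpha,\alpha'$ shows that a typical block is readable with probability at least $1-\eps-4^m(1-p_0)^{\lfloor b/3\rfloor}\geq1-2\eps$.

Give a block of level $j$ the weight $\log_2\nu_j$. The expected total weight of the readable blocks is at least
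\[
(1-2\eps)(1-2\eps-o(1))\,2^{-m-1}N\sum_{j=1}^m\log_2\nu_j\geq(1-5\eps-o(1))N.
\]
The total weight of all blocks is $O(N)$, and the markers are separated with probability $1-o(1)$. So we can fix an outcome in which the markers are separated and the readable blocks have total weight at least $(1-6\eps)N$.

For each readable block $\kappa$, of level $j$ say, choose an arbitrary invertible $j$-system $S_\kappa$ on $A$. Define
\[
P=\bigcup_{\tau\in\cT}P_\tau\ \cup\ \bigcup_{\omega\in\Omega}Q_\omega\ \cup\bigcup_{\kappa\text{ readable}}\kappa*S_\kappa.
\]
This gives at least $2^{(1-6\eps)N}$ different $k$-systems. None has a member containing $D$, so all are admissible. It remains to prove (ii).

\medskip\noindent\emph{Recovering the choices.}
Let $P_\circ=P\setminus\{\rho_\omega:\omega\in\Omega\}$, and split it into systems $P_\circ^\beta$ as in Lemma \ref{lem:triangular}, with $U=B$. Each of these is invertible, as follows.
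\begin{itemize}
\item If $\beta$ is vacant, then $P_\circ^\beta$ is empty.
\item If $\beta$ has the data role, apply Lemma \ref{lem:triangular} with $U=C_1\cup C_2$. Each part is either some $S_\kappa$ or empty.
\item If $\beta$ has an input role, then distinct inputs over $\beta$ have sizes of equal parity, so they differ in at least two elements. There are thus no containments between members of their systems, and the matrix of $P_\circ^\beta$ is the direct sum of the matrices of these $P_\tau$. For an output role the same argument shows that there are no containments between different $Q_\omega$ over $\beta$, and the matrix is the direct sum of those of the systems $Q_\omega\setminus\{\rho_\omega\}$.
\end{itemize}
Hence $P_\circ$ is invertible. It follows that $\Phi(P)$ has a unique basis $(\phi_\omega)_{\omega\in\Omega}$ in which $\phi_\omega$ is $1$ at $\rho_\omega$ and $0$ at every other $\rho_{\omega'}$. We use this basis to define $M_P$.

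Fix a readable block $\kappa=\beta\cup\gamma_1\cup\gamma_2$ of level $j$, and sets $\alpha,\alpha'\subseteq A$ of sizes $j-1$ and $j$. Take $\tau$ and $\omega$ as in (R1)--(R3); these do not depend on the chosen systems. We claim that
\begin{equation}\label{eq:read}
M_P(\omega,\tau)=J_{S_\kappa}(\alpha',\alpha).
\end{equation}
Once this is proved, $M_P$ determines every $J_{S_\kappa}$, hence every $S_\kappa$, and (ii) follows.

Let $z$ be the restriction of $\partial[\cG_\tau]$ to the lower members of $P$. A set in the support of $z$ does not contain $D$, so it arises from a member of $\cG_\tau$ by deleting an element of $D$. Its part outside $C_1$ is therefore $\tau$, and so it belongs to $P_\tau$. Put $x=J_{P_\circ}z$. Then $\partial x$ agrees with $z$ on the lower members of $P_\circ$. Since $\phi_\omega\partial_P=0$ and $z(\rho_\omega)=0$,
\begin{equation}\label{eq:entry}
M_P(\omega,\tau)=\phi_\omega(z)=\phi_\omega(z+\partial x)=(\partial x)(\rho_\omega).
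\end{equation}

Write $x=\sum_{\beta'\subseteq B}\beta'*x^{\beta'}$, where each $x^{\beta'}$ is a chain on $V\setminus B$, and decompose $\partial x$ in the same way. Then
\[
(\partial x)^{\beta'}=\partial x^{\beta'}+\sum_{e\in B\setminus\beta'}x^{\beta'\cup\{e\}}.
\]
By Lemma \ref{lem:triangular}, $x^{\beta'}=0$ unless $\beta'\subseteq\beta^+$. By the same lemma and \eqref{eq:input}, $x^{\beta^+}=(\alpha\cup\gamma_2)*g_\tau$. Also $x^{\beta^*}=0$, since $\beta^*$ is vacant. Thus
\[
(\partial x)^\beta=\partial x^\beta+x^{\beta^+},\qquad(\partial x)^{\beta^-}=\partial x^{\beta^-}+x^\beta.
\]
The first of these chains vanishes on the lower members of $P_\circ^\beta$, so $x^\beta=J_{P_\circ^\beta}\,x^{\beta^+}$.

To the second chain we apply the functional $\zeta\mapsto\sum_{\gamma_2'}\psi_\omega(\gamma_2')\,\zeta(\alpha'\cup\gamma_1\cup\gamma_2')$. On the left we get $(\partial x)(\rho_\omega)$, because $\partial x$ vanishes on all other lower members of $Q_\omega$. On the right, $\partial x^{\beta^-}$ contributes nothing, because $\psi_\omega$ annihilates the matrix of $Q_\omega$ and the other outputs over $\beta^-$ have no containments with $Q_\omega$. With \eqref{eq:entry}, this gives
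\[
M_P(\omega,\tau)=\sum_{\gamma_1',\gamma_2'}\psi_\omega(\gamma_2')\;J_{P_\circ^\beta}\big(\alpha'\cup\gamma_1\cup\gamma_2',\ \alpha\cup\gamma_1'\cup\gamma_2\big)\;g_\tau(\gamma_1').
\]
In this sum $|\gamma_1'|=k-|\tau|=|\gamma_1|$ and $|\gamma_2'|=k-1-|\omega|=|\gamma_2|$. By Lemma \ref{lem:triangular} with $U=C_1\cup C_2$, a nonzero term requires $\gamma_1\subseteq\gamma_1'$ and $\gamma_2'\subseteq\gamma_2$. So only the term with $\gamma_1'=\gamma_1$ and $\gamma_2'=\gamma_2$ survives. It equals $\psi_\omega(\gamma_2)J_{S_\kappa}(\alpha',\alpha)g_\tau(\gamma_1)$, which is $J_{S_\kappa}(\alpha',\alpha)$ by (R1) and (R2). This proves \eqref{eq:read}, and with it the lemma.
\end{proof}

\section{Remarks}

The invariant in Theorem \ref{thm:steenrod} is stable, so Theorem \ref{thm:main} also holds for the number of stable homotopy types. The Steenrod operations cannot be replaced by cup products in our examples, as the following consequence of the construction shows.

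\begin{proposition}
For every $\eps>0$ and all sufficiently large $n$, there are at least $2^{(1-\eps)N}$ simplicial complexes on $n$ vertices that have isomorphic mod $2$ cohomology rings, but no two of which are stably homotopy equivalent.
\end{proposition}

\begin{proof}
Take the complexes constructed for Theorem \ref{thm:steenrod}, with $\eps/2$ in place of $\eps$. Apart from the base point, the cells of their CW models have dimensions between $k-v-1$ and $k-1$. Since $v=o(n)$, all products of classes of positive degree vanish, so the ring is determined by the mod $2$ Betti numbers. As observed in \cite{Newman}, there are at most $2^{n^2}$ sequences of Betti numbers. The most frequent sequence is shared by at least $2^{(1-\eps/2)N-n^2}$ of the complexes.
\end{proof}

Theorem \ref{thm:main} determines $\log_2h(n)$ asymptotically, but we do not determine the order of the error term. Our argument also gives no estimate for the number of vertices needed to realize a prescribed torsion group, which is the subject of the conjecture in \cite{Newman}. It would be interesting to know whether the invariant used there is already enough for the sharp count.

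\begin{question}
Do the integral homology groups of simplicial complexes on $n$ vertices take $2^{(1-o(1))\binom{n}{\lfloor n/2\rfloor}}$ different values, up to isomorphism?
\end{question}

\begin{thebibliography}{10}

\bibitem{Drozd}
Yu.~A. Drozd, \emph{Matrix problems and stable homotopy types of polyhedra}, Cent. Eur. J. Math. \textbf{2} (2004), 420--447.

\bibitem{GMMP}
D.~Govc, W.~Marzantowicz, {\L}.~P. Michalak, and P.~Pave\v{s}i\'c, \emph{Fundamental groups of small simplicial complexes}, arXiv:2511.02586.

\bibitem{Kalai}
G.~Kalai, \emph{Enumeration of $\mathbb{Q}$-acyclic simplicial complexes}, Israel J. Math. \textbf{45} (1983), 337--351.

\bibitem{KM}
D.~Kleitman and G.~Markowsky, \emph{On Dedekind's problem: the number of isotone Boolean functions. II}, Trans. Amer. Math. Soc. \textbf{213} (1975), 373--390.

\bibitem{KKMPSU}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, \emph{Reed--Muller codes achieve capacity on erasure channels}, arXiv:1601.04689.

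\bibitem{MNRR}
R.~Mathew, I.~Newman, Y.~Rabinovich, and D.~Rajendraprasad, \emph{Hamiltonian and pseudo-Hamiltonian cycles and fillings in simplicial complexes}, arXiv:1907.07907.

\bibitem{Milnor}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958), 150--171.

\bibitem{NewmanTorsion}
A.~Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, arXiv:1707.09271.

\bibitem{Newman}
A.~Newman, \emph{A lower bound on the number of homotopy types of simplicial complexes on $n$ vertices}, arXiv:1804.06787.

\bibitem{Talagrand}
M.~Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994), 1576--1587.

\end{thebibliography}

\end{document}
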